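\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\IR{\mathbb{R}}
\def\H{\mathcal{H}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\lra{\longrightarrow}
\renewcommand{\Re}{\operatorname{Re}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}
\frenchspacing

\title[Form uniqueness under domination]{A short proof of the stability of form uniqueness under domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz, Schmidt and Wirth showed that form uniqueness passes from a dominating form to a dominated form. We prove their theorem in full generality by inserting one explicit test function into the domination inequality. No approximation lemma or compactness argument is involved. The proof gives a quantitative estimate and does not require the dominating form to be closed.
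\end{abstract}

\maketitle

\section*{Introduction}

The energy of a function on a graph or a manifold gives rise to two natural closed forms, corresponding to Dirichlet and to Neumann boundary conditions. They coincide precisely when the test functions are a core for the larger one. This property, known as form uniqueness, is also of interest for magnetic Schr\"odinger operators and for operators on vector bundles. There, however, the order structure on which much of the scalar theory rests is missing.

Domination of semigroups connects the two situations. It was characterized in terms of generators by Hess, Schrader, Uhlenbrock \cite{HSU77} and Simon \cite{Sim79}, and in terms of forms by Ouhabaz \cite{Ouh96}, with extensions in \cite{MVV05,LSW20}. In this framework Lenz, Schmidt and Wirth proved the following (\cite{LSW21}, Theorem~2.3; see \cite{Wir16} for an earlier version). If a form $\a$ is dominated by a form $\b$, and if $D_\a$ and $D_\b$ are compatible ideals of the form domains, then $D_\a$ is a core for $\a$ as soon as $D_\b$ is a core for $\b$. They applied this to Schr\"odinger forms on bundles over manifolds and graphs. An application to Kac regularity is given in \cite{Wir17}.

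The proof in \cite{LSW21} starts from a vector $h$ orthogonal to $D_\a$ and observes that $\langle\abs h,v\rangle_\b\leq 0$ for all $v\in D_\b$ with $0\leq v\leq\abs h$. Most of the work then goes into showing that such functions $v$ approximate $\abs h$ in the form norm. This takes two lemmas, which combine a norm bound for minima, an almost everywhere convergent sequence, the Banach--Saks theorem and an identification of the limit.

In this note we keep the initial observation and dispense with the approximation. For an arbitrary $w\in D_\b$ we test just once, with
\[
v=\bigl(\abs h-\bigl\lvert\abs h-w\bigr\rvert\bigr)^+ .
\]
The Cauchy--Schwarz inequality then gives
\[
\norm h_\H\leq\bigl\lVert\abs h-w\bigr\rVert_\b ,
\]
and so $h=0$ if $D_\b$ is dense (Theorem~\ref{main}). Testing a subsolution with the positive part of a difference is the classical way to prove the weak maximum principle, see \cite{Sta65} and \cite{GT83}, Theorem~8.1. What we add is the choice of $\bigl\lvert\abs h-w\bigr\rvert$ as comparison function, which makes $v$ admissible for every $w$. We are not aware of an earlier proof of the theorem along these lines.

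Section~\ref{forms} contains the definitions and Section~\ref{criterion} the proof. In Section~\ref{sectorial} we note that the argument also covers sectorial forms, an extension anticipated in the introduction of \cite{LSW21}.

\section{Quadratic forms, ideals and domination}\label{forms}

This section recalls the setting of \cite{LSW21} and records the immediate consequences of the definitions that we will use.

\medskip

Hilbert spaces may be real or complex, and inner products and forms are linear in the first argument. Until Section~\ref{sectorial}, a \emph{form} $q$ is a densely defined, symmetric, lower bounded sesquilinear form with domain $D(q)$, and $q(f)=q(f,f)$. For $\lambda\in\IR$ large enough,
\[
\langle f,g\rangle_q=q(f,g)+\lambda\langle f,g\rangle
\]
is an inner product on $D(q)$ whose norm satisfies $\norm f_q\geq\norm f$. We fix such a $\lambda$, \emph{the same for both forms under consideration}. Other such choices give equivalent norms. The form is \emph{closed} if $D(q)$ is complete for $\norm\cdot_q$, and a \emph{core} is a $\norm\cdot_q$-dense subspace of $D(q)$.

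Let $(X,\mathcal B,\mu)$ be a measure space. We write $\norm\cdot_2$ for the norm of $L^2(X,\mu)$, $V^+$ for the set of nonnegative elements of a subspace $V$, and $f^\pm=\max\{\pm f,0\}$ for real-valued $f$. A form $\b$ in $L^2(X,\mu)$ satisfies the \emph{first Beurling--Deny criterion} if for every $f\in D(\b)$ the functions $\bar f$ and $\abs f$ lie in $D(\b)$, with $\b(\bar f)=\b(f)$ and $\b(\abs f)\leq\b(f)$. Such a form takes real values on pairs of real-valued functions, and
\begin{equation}\label{modulus}
\norm{\abs f}_\b\leq\norm f_\b\qquad\text{for } f\in D(\b).
\end{equation}
If $f\in D(\b)$ is real-valued, then $f^\pm=\frac12(\abs f\pm f)\in D(\b)$, and polarization gives the familiar inequality
\begin{equation}\label{parts}
\langle f^-,f^+\rangle_\b=\tfrac14\bigl(\norm{\abs f}_\b^2-\norm f_\b^2\bigr)\leq 0 .
\end{equation}

Let $\H$ be a Hilbert space and $\abs\cdot\colon\H\lra L^2_+(X,\mu)$ a map into the nonnegative functions such that
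\[
\norm{\abs\xi}_2=\norm\xi_\H\quad\text{and}\quad\abs{\langle\xi,\eta\rangle}\leq\langle\abs\xi,\abs\eta\rangle\qquad\text{for }\xi,\eta\in\H .
\]
Two vectors $\xi,\eta$ are \emph{paired} if $\langle\xi,\eta\rangle=\langle\abs\xi,\abs\eta\rangle$. The map is an \emph{absolute pairing} if every $\xi\in\H$ is paired with a vector of any prescribed modulus in $L^2_+(X,\mu)$. For $V\subset\H$ we put $\abs V=\{\abs\xi:\xi\in V\}$.

A subspace $U$ of a subspace $V\subset\H$ is an \emph{ideal} of $V$ if it contains every $\eta\in V$ that satisfies $\abs\eta\leq\abs\zeta$ for some $\zeta\in U$. For subspaces of $L^2(X,\mu)$ this refers to the pointwise modulus.

A form $\a$ in $\H$ is \emph{dominated} by a form $\b$ in $L^2(X,\mu)$ if the following hold.
\begin{itemize}
\item[(D1)] If $\xi\in D(\a)$, then $\abs\xi\in D(\b)$, and for each $v\in D(\b)$ with $0\leq v\leq\abs\xi$ there is an $\eta\in D(\a)$ that is paired with $\xi$ and has $\abs\eta=v$.
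\item[(D2)] If $\xi,\eta\in D(\a)$ are paired, then $\b(\abs\xi,\abs\eta)\leq\Re\a(\xi,\eta)$.
\end{itemize}
In the language of \cite{LSW21}, (D1) says that $D(\a)$ is a generalized ideal of $D(\b)$. Adding $\lambda\langle\abs\xi,\abs\eta\rangle=\lambda\langle\xi,\eta\rangle$ to (D2), we get
\begin{equation}\label{kato}
\langle\abs\xi,\abs\eta\rangle_\b\leq\Re\langle\xi,\eta\rangle_\a\qquad\text{for paired }\xi,\eta\in D(\a).
\end{equation}

\begin{example}
In the applications, $\H$ consists of the square integrable sections of a Hermitian vector bundle and $\abs\xi$ is the fiberwise norm. The vector $\eta$ in (D1) is then $v\operatorname{sgn}\xi$. The compactly supported elements of $D(\a)$ and of $D(\b)$ form ideals, and these satisfy the compatibility condition (ii) of the theorem below.
\end{example}

\section{An estimate and the criterion for form uniqueness}\label{criterion}

We now prove the main result. Its last assertion is Theorem~2.3 of \cite{LSW21}, where $\b$ is additionally assumed to be closed.

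\begin{theorem}\label{main}
Let $\abs\cdot\colon\H\lra L^2_+(X,\mu)$ be an absolute pairing, $\a$ a closed form in $\H$, and $\b$ a form in $L^2(X,\mu)$ satisfying the first Beurling--Deny criterion. Let $D_\a$ be an ideal of $D(\a)$ and $D_\b$ an ideal of $D(\b)$, and assume that
\begin{itemize}
\item[(i)] $\a$ is dominated by $\b$,
\item[(ii)] $D_\b^+\cap\abs{D(\a)}\subset\abs{D_\a}$.
\end{itemize}
Then every $h\in D(\a)$ that is $\langle\cdot,\cdot\rangle_\a$-orthogonal to $D_\a$ satisfies
\begin{equation}\label{estimate}
\norm h_\H\leq\bigl\lVert\abs h-w\bigr\rVert_\b\qquad\text{for all }w\in D_\b .
\end{equation}
In particular, if $D_\b$ is a core for $\b$, then $D_\a$ is a core for $\a$.
\end{theorem}

\begin{proof}
Fix $w\in D_\b$ and consider the real-valued elements
\[
u=\abs h,\qquad g=\abs{u-w},\qquad f=u-g
\]
of $D(\b)$. We have $f^+\leq\abs w$ by the triangle inequality, so $f^+$ lies in the ideal $D_\b$. We also have $f^+\leq u$, so (D1) provides an $\eta\in D(\a)$ that is paired with $h$ and has $\abs\eta=f^+$. By (ii), $\eta$ has the same modulus as some element of the ideal $D_\a$, whence $\eta\in D_\a$. Thus \eqref{kato} gives
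\begin{equation}\label{test}
\langle u,f^+\rangle_\b\leq\Re\langle h,\eta\rangle_\a=0 .
\end{equation}
Now let $m=\max\{u,g\}=g+f^+=u+f^-$. By \eqref{test}, \eqref{parts} and the Cauchy--Schwarz inequality,
\begin{equation}\label{key}
\norm m_\b^2=\langle m,g\rangle_\b+\langle u,f^+\rangle_\b+\langle f^-,f^+\rangle_\b\leq\norm m_\b\norm g_\b .
\end{equation}
Together with $0\leq u\leq m$ and \eqref{modulus}, this yields
\[
\norm h_\H=\norm u_2\leq\norm m_2\leq\norm m_\b\leq\norm g_\b\leq\norm{u-w}_\b ,
\]
which is \eqref{estimate}. If $D_\b$ is a core, the right-hand side can be made arbitrarily small, so $h=0$. Then $D_\a$ has trivial orthogonal complement in the Hilbert space $D(\a)$ and is therefore dense.
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item The derivation of \eqref{test} from domination is taken from \cite{LSW21}. Lemmas~2.1 and~2.2 of that paper, and the subsequent passage to the limit, are replaced by the line \eqref{key}. This is possible because it suffices to estimate $\abs h$ in the $L^2$-norm. That norm is monotone, so any majorant of $\abs h$ with small form norm will do, and $m$ is one.
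\item The constant $1$ in \eqref{estimate} is optimal. Equality holds for $\H=L^2(X,\mu)$, $\a=\b=0$, $\lambda=1$ and $D_\a=D_\b=\{0\}$.
\end{itemize}
\end{remark}

For closed $\b$, the same computation gives a pointwise version of \eqref{estimate}. It is a maximum principle, saying that $\abs h$ lies below its harmonic part.

\begin{corollary}
In the situation of Theorem~\ref{main}, let $\b$ be closed and let $P$ be the orthogonal projection of $(D(\b),\langle\cdot,\cdot\rangle_\b)$ onto $D_\b^\perp$. Then $\abs h\leq P\abs h$ for every $h\in D_\a^\perp$.
\end{corollary}

\begin{proof}
We keep the notation of the preceding proof. Since $0\leq m-u=(g-u)^+\leq\abs w$, we have $m-u\in D_\b$, and hence $Pm=Pu$. Therefore
\[
\norm{m-Pu}_\b^2=\norm m_\b^2-\norm{Pu}_\b^2\leq\norm{u-w}_\b^2-\norm{Pu}_\b^2 .
\]
The infimum of the right-hand side over $w\in D_\b$ is zero. So $Pu$ is an $L^2$-limit of functions $m\geq u$.
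\end{proof}

\section{Sectorial forms}\label{sectorial}

In this section we drop the symmetry of the forms. The proof of Theorem~\ref{main} carries over at the cost of a constant.

\medskip

A densely defined sesquilinear form $q$ is \emph{sectorial} if for all large $\lambda$ there is a $K>0$ such that $q_\lambda=q+\lambda\langle\cdot,\cdot\rangle$ satisfies
\[
\norm f_q^2:=\Re q_\lambda(f,f)\geq\norm f^2\quad\text{and}\quad\abs{q_\lambda(f,g)}\leq K\norm f_q\norm g_q\qquad\text{for }f,g\in D(q).
\]
Closedness, cores and domination are defined as before. The first Beurling--Deny criterion is now understood as in \cite{Ouh96}: the domain $D(\b)$ is invariant under complex conjugation, $\b$ is real on pairs of real-valued functions, and $f^\pm\in D(\b)$ with $\b(f^+,f^-)\leq0$ for every real-valued $f\in D(\b)$.

\begin{proposition}
Assume the hypotheses of Theorem~\ref{main}, with $\a$ and $\b$ sectorial rather than symmetric. If $D_\b$ is a core for $\b$, then $D_\a$ is a core for $\a$.
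\end{proposition}

\begin{proof}
Fix $\lambda$ and $K$ that work for both forms. For real-valued $k\in D(\b)$, the criterion applied to $\pm k$ gives $\b_\lambda(k^\pm,k^\mp)\leq0$. Hence
\[
\norm{\abs k}_\b^2-\norm k_\b^2=2\b_\lambda(k^+,k^-)+2\b_\lambda(k^-,k^+)\leq 0 .
\]

Let $\xi\in D(\a)$ and let $V$ be the closure of $D_\a$ in $D(\a)$. The form $\a_\lambda$ is bounded and coercive on $V$. By the Lax--Milgram lemma there is a $\xi_0\in V$ such that $h=\xi-\xi_0$ satisfies $\a_\lambda(h,\eta)=0$ for all $\eta\in V$. We have to show that $h=0$.

For real-valued $w\in D_\b$, define $u,g,f,m$ as in the proof of Theorem~\ref{main}. The argument leading to \eqref{test} gives $\b_\lambda(u,f^+)\leq0$, so
\[
\norm m_\b^2=\b_\lambda(m,g)+\b_\lambda(u,f^+)+\b_\lambda(f^-,f^+)\leq K\norm m_\b\norm g_\b .
\]
As before, $\norm h_\H\leq K\norm{u-w}_\b$. For arbitrary $w\in D_\b$ we have $\Re w\in D_\b$ by the ideal property, and
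\[
\norm{u-w}_\b^2=\norm{u-\Re w}_\b^2+\norm{\operatorname{Im}w}_\b^2
\]
because $\b$ is real. So $\norm h_\H\leq K\norm{u-w}_\b$ for all $w\in D_\b$, and the density of $D_\b$ gives $h=0$.
\end{proof}

\end{document}
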